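# One exponent suffices: self-improvement of gradient estimates and of Wasserstein contraction without a priori regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Savaré proved that the $L^2$ gradient estimate for a heat semigroup improves to the $L^1$ estimate, so that $W_2$-contraction improves to $W_\infty$-contraction. Han showed that an $L^q$ estimate with $2<q<\infty$ is enough, provided the space already carries a second-order calculus. We remove that assumption. We also settle the endpoint $q=\infty$, which is dual to $W_1$-contraction. This endpoint estimate implies the Bakry–Émery condition exactly when Kantorovich potentials solve the eikonal equation. Consequently, $W_1$-contraction characterizes $\mathrm{RCD}(K,\infty)$ among infinitesimally Hilbertian doubling Poincaré spaces with the Sobolev-to-Lipschitz property. A compact example shows that it does not do so in general.

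## 1. Introduction

### 1.1. Setting

We use the setting of [S]. Let $X$ be a Polish space with a $\sigma$-finite Borel measure $m$ of full support. Let $\mathcal E$ be a strongly local symmetric Dirichlet form on $L^2=L^2(X,m)$, with dense domain $\mathbb V$, carré du champ $\Gamma$, generator $L$ and mass-preserving semigroup $P_t$. Write $|\nabla f|=\Gamma(f)^{1/2}$ and
$$
\mathbb G=\{f\in\mathbb V\cap L^\infty:|\nabla f|\in L^\infty\},\qquad 
\mathcal B=\{f\in\mathbb V:|\nabla f|\le1\}.
$$
Inequalities between functions are understood $m$-a.e.

For $K\in\mathbb R$ and $1\le q<\infty$, consider the following estimates, required for all $f\in\mathbb G$ and $t>0$:
$$
\begin{aligned}
\mathrm G_q(K):&\qquad |\nabla P_tf|^q\le e^{-qKt}P_t(|\nabla f|^q),\\
\mathrm G_\infty(K):&\qquad |\nabla P_tf|\le e^{-Kt}\big\||\nabla f|\big\|_\infty .
\end{aligned}
$$
By Jensen's inequality they become weaker as $q$ increases. The Bakry–Émery condition $\mathrm{BE}(K,\infty)$ is equivalent to the validity of $\mathrm G_2(K)$ for all $f\in\mathbb V$ [AGS3, Cor. 2.3].

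**We assume throughout that $\mathbb G$ is dense in $L^2$**, so that these estimates are not vacuous. This is automatic for Cheeger energies, and it is a consequence of $\mathrm{BE}(K,\infty)$.

A metric measure space $(X,d,m)$ will be called *admissible* if:

- $(X,d)$ is a complete separable length space, $m$ has full support, and $m(B_r(\bar x))\le c_1e^{c_2r^2}$ for some $\bar x,c_1,c_2$ and all $r>0$;
- the Cheeger energy $\mathrm{Ch}$ is quadratic, and we take $\mathcal E=2\,\mathrm{Ch}$;
- every $f\in\mathcal B$ has a $1$-Lipschitz representative (the Sobolev-to-Lipschitz property).

Every $\mathrm{RCD}(K,\infty)$ space is admissible [AGS2, AGS3]. We write $|Df|(x)=\limsup_{y\to x}|f(y)-f(x)|/d(x,y)$ for the slope. For $p\in[1,\infty]$ we consider the contraction property
$$
\mathrm C_p(K):\qquad W_p\big((P_t\rho_0)m,(P_t\rho_1)m\big)\le e^{-Kt}\,W_p(\rho_0m,\rho_1m),
$$
required for all $t>0$ and all probability densities $\rho_0,\rho_1\in L^2$ with bounded support.

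### 1.2. Previously known results

On smooth Riemannian manifolds, each $\mathrm G_q(K)$ and each $\mathrm C_p(K)$ is equivalent to $\mathrm{Ric}\ge K$. This is the theorem of von Renesse and Sturm [vRS]. Without smoothness, the following is known.

1. **Ambrosio–Gigli–Savaré** [AGS2, AGS3]; see also [S, Thm. 4.1]. On admissible spaces, $\mathrm{RCD}(K,\infty)$, $\mathrm{BE}(K,\infty)$ and $\mathrm C_2(K)$ are equivalent.

2. **Savaré** [S, Cor. 3.5 and Thm. 4.4], extending Bakry's argument. For quasi-regular forms, $\mathrm{BE}(K,\infty)$ implies $\mathrm G_1(K)$. On $\mathrm{RCD}(K,\infty)$ spaces, the heat flow $H_t$ on probability measures satisfies
$$
W_p(H_t\mu,H_t\nu)\le e^{-Kt}W_p(\mu,\nu)\qquad\text{for all }\mu,\nu\text{ and all }p\in[1,\infty].\tag{1.1}
$$

3. **Han** [H, Thm. 1.1]. On an admissible geodesic space with a heat kernel, $\mathrm G_q(K)$ for one $q\in(2,\infty)$ implies $\mathrm{RCD}(K,\infty)$ under an additional assumption. There must be a class of test functions $f$, dense for the graph norm of $(-L)^{3/2}$, such that $\Gamma(f)\in\mathbb V$ and $L\Gamma(f)$ is a measure. The examples given in [H] are smooth spaces and spaces already known to be $\mathrm{RCD}(K',\infty)$ for some $K'$.

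Han's theorem does not cover $q=\infty$ or $p=1$. I know of no earlier nonsmooth result at this endpoint.

### 1.3. New results

The endpoint is governed by a first-order condition, which involves neither $K$ nor the semigroup.

> **(E)** If $n\in L^2$ and $w\in\mathcal B$ maximizes $u\mapsto\int nu\,dm$ over $\mathcal B$, then $|\nabla w|=1$ a.e. on $\{n\ne0\}$.

In transport language, a $W_1$-Kantorovich potential between two densities solves the eikonal equation wherever the densities differ.

**Theorem 1.** *For $K\in\mathbb R$ the following are equivalent.*

- *(a) $\mathrm{BE}(K,\infty)$ holds.*
- *(b) $\mathrm G_q(K)$ holds for some $q\in[1,\infty)$.*
- *(c) $\mathrm G_\infty(K)$ holds, and $\mathrm G_q(K')$ holds for some $q<\infty$ and some $K'\in\mathbb R$.*
- *(d) $\mathrm G_\infty(K)$ and* (E) *hold.*

*If $\mathcal E$ is quasi-regular, each of them implies $\mathrm G_1(K)$.*

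**Theorem 2.** *For an admissible space the following are equivalent.*

- *(a) The space is $\mathrm{RCD}(K,\infty)$.*
- *(b) $\mathrm G_q(K)$ holds for some $q\in[1,\infty)$.*
- *(c) $\mathrm C_p(K)$ holds for some $p\in[1,\infty]$, and* (E) *holds.*

*Moreover, $\mathrm C_p(K)$ for a single $p$ implies $\mathrm{RCD}(K,\infty)$, and hence (1.1) for all exponents, in each of the following cases.*

- *(i) $p\ge1$, and $|\nabla f|=|Df|$ for all Lipschitz $f\in\mathbb V$. By Cheeger's theorem [C], this identity holds if $m$ is locally doubling and supports a local weak $(1,2)$-Poincaré inequality.*
- *(ii) $p\ge1$, and the space is $\mathrm{RCD}(K',\infty)$ for some $K'\in\mathbb R$.*
- *(iii) $1<p\le2$, and the following condition $(\mathrm R_q)$ holds for $q=p/(p-1)$: for every Lipschitz $f$ with bounded support there are Lipschitz $f_k$ with bounded support such that $f_k\to f$ in $L^2$ and $|Df_k|\to|\nabla f|$ in $L^q$.*

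Condition $(\mathrm R_q)$ says that the minimal weak upper gradients of such an $f$ for the exponents $2$ and $q$ coincide. It is automatic for $q=2$, and it is necessary for the RCD condition [GH].

**Theorem 3.** *For every $K\in\mathbb R$ there is a compact geodesic admissible space which satisfies $\mathrm G_\infty(K)$, $\mathrm C_1(K)$, and $(\mathrm R_q)$ for all $q\in[2,\infty)$, but which is not $\mathrm{RCD}(K',\infty)$ for any $K'\in\mathbb R$.*

Thus Savaré's conclusions follow from a gradient estimate with any one finite exponent, and Han's regularity assumption is unnecessary. At the endpoint, the von Renesse–Sturm theorem fails for general admissible spaces, and (E) is exactly the missing hypothesis. I do not know whether $(\mathrm R_q)$ can be dropped from Theorem 2(iii). The statements about $\mathrm G_q(K)$ do not use it.

### 1.4. Method

The proof of Theorem 1(a)–(d) uses no $\Gamma_2$-calculus. Let $\Phi$ be the standard Gaussian distribution function. A suitable multiple $v$ of $\Phi^{-1}(P_tf)$ solves
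$$
\partial_tv=Lv+Kv+c(t)\,v\,(1-\Gamma(v)).
$$
By $\mathrm G_\infty(K)$, the linear part of this equation preserves $\mathcal B$. By (E), the nonlinear part is tangent to $\mathcal B$. The resulting bound $|\nabla v|\le1$ is sharp enough to imply $\mathrm{BE}(K,\infty)$.

This bound on $\Phi^{-1}(P_tf)$ is known as a *consequence* of the curvature condition, by work of Bakry, Gentil and Ledoux [BL, BGL]. Here we derive it from Lipschitz contraction instead. We also use the projection method for invariant convex sets of Brezis and Ouhabaz [O], and the known equivalence of $\mathrm{BE}(K,\infty)$ with the reverse Poincaré inequality [AGS3, Cor. 2.3]. The parts of these that we need are proved below.

## 2. Preliminaries

We write $\langle\cdot,\cdot\rangle$ for the scalar product of $L^2$. We use the following standard facts; see [BH, Ch. I] and [S, §2].

We have $\mathcal E(f)=\int\Gamma(f)\,dm$ and $|\nabla(f+g)|\le|\nabla f|+|\nabla g|$. Truncation does not increase $|\nabla f|$. If $\psi$ is smooth with $\psi(0)=0$, then
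$$
|\nabla\psi(f)|=|\psi'(f)|\,|\nabla f|,\qquad L\psi(f)=\psi'(f)Lf+\psi''(f)\Gamma(f).\tag{2.1}
$$
The first formula holds for $f\in\mathbb V\cap L^\infty$. The second holds for $f\in D(L)\cap\mathbb G$, in which case $\psi(f)\in D(L)\cap\mathbb G$.

For $t>0$ the operator $P_t:L^2\to\mathbb V$ is bounded. Hence
$$
f_k\to f\text{ in }L^2\quad\Longrightarrow\quad|\nabla P_tf_k|\to|\nabla P_tf|\text{ in }L^2.\tag{2.2}
$$
By truncation, each $\mathrm G_q(K)$ with $1\le q\le\infty$ therefore extends to all $f\in\mathcal B$.

Suppose that $\mathrm G_\infty(K)$ holds for some $K$, so that $P_t\mathbb G\subset\mathbb G$. Fix $t>0$, $f\in\mathbb G$ and $0\le\zeta\in L^1\cap L^\infty$. The function
$$
b(r)=\int\Gamma(P_{t-r}f)\,P_r\zeta\,dm
$$
is continuous on $[0,t]$. By (2.1), the derivative of $r\mapsto\int(P_{t-r}f)^2P_r\zeta\,dm$ on $(0,t)$ is $2b(r)$. Thus
$$
\int\Big(P_{t-s}(f^2)-(P_{t-s}f)^2\Big)P_s\zeta\,dm=2\int_s^tb(r)\,dr,\qquad0\le s\le t.\tag{2.3}
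$$

## 3. Lipschitz contraction and (E) imply the Bakry–Émery condition

### 3.1. Projection onto $\mathcal B$

The convex set $\mathcal B$ is closed in $\mathbb V$, but it need not be closed in $L^2$ when $m(X)=\infty$. Let $\overline{\mathcal B}$ be its $L^2$-closure, and let $\Pi:L^2\to\overline{\mathcal B}$ be the nearest point projection. Recall that
$$
\langle v-\Pi v,\,u-\Pi v\rangle\le0\qquad\text{for all }u\in\overline{\mathcal B}.\tag{3.1}
$$
Recall also that $v\mapsto\frac12\|v-\Pi v\|_2^2$ is Fréchet differentiable on $L^2$, with gradient $v-\Pi v$.

**Lemma 4.** *Assume $\mathrm G_\infty(K)$. Let $v\in\mathbb V$, $w=\Pi v$ and $n=v-w$. Then $w\in\mathcal B$, $n\in\mathbb V$, and*
$$
\mathcal E(n,w)\ge K\langle n,w\rangle .
$$

*Proof.* By $\mathrm G_\infty(K)$ and (2.2), we have $e^{Kt}P_t\overline{\mathcal B}\subset\mathcal B$ for $t>0$.

Let $\mathcal E_t(f,g)=t^{-1}\langle f,g-P_tg\rangle$. These forms are symmetric and nonnegative. As $t\downarrow0$, $\mathcal E_t(f,f)$ increases to $\mathcal E(f)$, which is $+\infty$ if $f\notin\mathbb V$. Taking $u=e^{Kt}P_tw$ in (3.1) gives
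$$
\mathcal E_t(n,w)\ge\frac{1-e^{-Kt}}t\,\langle n,w\rangle.\tag{3.2}
$$
Therefore
$$
\mathcal E(v)\ge\mathcal E_t(v,v)\ge\mathcal E_t(w,w)+2\,\frac{1-e^{-Kt}}t\,\langle n,w\rangle .
$$
So $\mathcal E_t(w,w)$ stays bounded as $t\downarrow0$, which gives $w\in\mathbb V$ and $n\in\mathbb V$. The functions $e^{Kt}P_tw\in\mathcal B$ then converge to $w$ in $\mathbb V$, so $w\in\mathcal B$. Finally, let $t\downarrow0$ in (3.2). ∎

### 3.2. A Gaussian gradient bound

Let $I=\Phi'\circ\Phi^{-1}$, with $I(0)=I(1)=0$. This function is continuous on $[0,1]$ and satisfies $I(1-a)=I(a)$. Put
$$
\sigma_t=\Big(2\int_0^te^{2Kr}\,dr\Big)^{1/2}.
$$

**Proposition 5.** *Assume $\mathrm G_\infty(K)$ and* (E). *If $h\in L^2$ and $|h|\le\frac12$, then*
$$
\sigma_t\,|\nabla P_th|\le I\big(\tfrac12+P_th\big)\qquad\text{for all }t>0.\tag{3.3}
$$

*Proof.* By density of $\mathbb G$, truncation and (2.2), we may assume that $h\in\mathbb G$ and $\|h\|_\infty<\frac12$.

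**Step 1: the equation.** Let $\psi(r)=\Phi^{-1}(\frac12+r)$. Then
$$
\psi(0)=0,\qquad\psi'(r)=\frac1{I(\frac12+r)},\qquad\psi''=\psi\,(\psi')^2 .
$$
Set $z_t=\psi(P_th)$. All the functions $P_th$ take values in one compact subinterval of $(-\frac12,\frac12)$. Hence $t\mapsto z_t$ is continuous in $L^2$ on $[0,\infty)$ and differentiable in $L^2$ on $(0,\infty)$, with derivative $\psi'(P_th)LP_th$. By (2.1), for $t>0$ we have $z_t\in D(L)\cap\mathbb G$ and
$$
\partial_tz_t=Lz_t-z_t\,\Gamma(z_t).
$$

Choose $\varepsilon>0$ with $\varepsilon z_0\in\mathcal B$, and define
$$
s(t)=\big(\varepsilon^2e^{2Kt}+\sigma_t^2\big)^{1/2},\qquad v_t=s(t)\,z_t .
$$
Since $(s^2)'=2Ks^2+2$, we have $s'/s=K+s^{-2}$. It follows that
$$
\partial_tv_t=Lv_t+Kv_t+s(t)^{-2}\,v_t\big(1-\Gamma(v_t)\big),\qquad v_0\in\mathcal B.\tag{3.4}
$$
Fix $T>0$. By $\mathrm G_\infty(K)$ and (2.1),
$$
M:=\sup_{0\le t\le T}\ s(t)^{-2}\,\|v_t\|_\infty\Big(1+\big\||\nabla v_t|\big\|_\infty\Big)<\infty .
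$$

**Step 2: $v_t$ stays in $\mathcal B$.** Let $w_t=\Pi v_t$, $n_t=v_t-w_t$ and $J(t)=\frac12\|n_t\|_2^2$. Then $J$ is continuous on $[0,T]$, $J(0)=0$, and $J'(t)=\langle n_t,\partial_tv_t\rangle$ for $t>0$. Fix $t\in(0,T]$ and drop it from the notation.

For the linear part of (3.4), Lemma 4 gives
$$
\langle n,Lv+Kv\rangle=-\mathcal E(n)+K\|n\|_2^2-\mathcal E(n,w)+K\langle n,w\rangle\le-\mathcal E(n)+K\|n\|_2^2 .
$$

For the nonlinear part, Lemma 4 and (3.1) show that $w$ lies in $\mathcal B$ and maximizes $\langle n,\cdot\rangle$ over $\mathcal B$. By (E), $|\nabla w|=1$ on $\{n\ne0\}$. On that set,
$$
|1-\Gamma(v)|=(1+|\nabla v|)\,\big||\nabla w|-|\nabla v|\big|\le(1+|\nabla v|)\,|\nabla n| .
$$
Hence
$$
\big\langle n,\,s^{-2}v(1-\Gamma(v))\big\rangle\le M\int|n|\,|\nabla n|\,dm\le\mathcal E(n)+\frac{M^2}4\|n\|_2^2 .
$$

Adding the two bounds gives $J'\le(2K+M^2/2)\,J$. Since $J\ge0$ and $J(0)=0$, we get $J\equiv0$. Thus $v_t=w_t\in\mathcal B$ for all $t\le T$.

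The inequality $|\nabla v_t|\le1$ reads $s(t)|\nabla P_th|\le I(\frac12+P_th)$. As $s(t)\ge\sigma_t$ and $T$ is arbitrary, (3.3) follows. ∎

### 3.3. From the Gaussian bound to curvature

**Lemma 6.** *Assume $\mathrm G_\infty(K)$ and* (E). *For all $f\in L^2$ and $t>0$,*
$$
\sigma_t^2\,\Gamma(P_tf)\le P_t(f^2)-(P_tf)^2.\tag{3.5}
$$

*Proof.* **Indicators.** Let $m(A)<\infty$. Choose sets $X_k\supset A$ of finite measure increasing to $X$. Write $1_A=(1_A-\frac121_{X_k})+\frac121_{X_k}$ and apply (3.3) to both summands:
$$
\sigma_t|\nabla P_t1_A|\le I\big(\tfrac12+P_t1_A-\tfrac12P_t1_{X_k}\big)+I\big(\tfrac12+\tfrac12P_t1_{X_k}\big).
$$
By mass preservation, $P_t1_{X_k}\uparrow1$. Therefore
$$
\sigma_t|\nabla P_t1_A|\le I(P_t1_A).\tag{3.6}
$$

**Simple functions.** Let $f\in L^2$ take its values in $\{a_0<\dots<a_N\}$, where we may assume $a_j=0$ for some $j$. For $1\le i\le N$, put $c_i=a_i-a_{i-1}$, $A_i=\{f\ge a_i\}$ and $p_i=P_t1_{A_i}$. Then
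$$
f=\sum_{i>j}c_i1_{A_i}-\sum_{1\le i\le j}c_i1_{X\setminus A_i},
$$
and all sets in this formula have finite measure. By (3.6) and the symmetry of $I$,
$$
\sigma_t|\nabla P_tf|\le\sum_{i=1}^Nc_i\,I(p_i).
$$

Fix $x$ outside a null set, so that $1\ge p_1(x)\ge\dots\ge p_N(x)\ge0$. Let $Z$ be a standard Gaussian random variable, and set
$$
Y=a_0+\sum_{i=1}^Nc_i\,1_{\{Z>-\Phi^{-1}(p_i(x))\}} .
$$
Then $Y$ takes the value $a_i$ with probability $P_t1_{\{f=a_i\}}(x)$. Hence $\operatorname{Var}Y=P_t(f^2)(x)-(P_tf(x))^2$. Since $\mathbb E\big[Z\,1_{\{Z>-\Phi^{-1}(p)\}}\big]=I(p)$ and $\mathbb EZ=0$, the Cauchy–Schwarz inequality gives
$$
\sum_{i=1}^Nc_i\,I(p_i(x))=\mathbb E[ZY]\le(\operatorname{Var}Y)^{1/2}.
$$
This proves (3.5) for simple $f$. The general case follows by $L^2$-approximation and (2.2). ∎

**Proposition 7.** *$\mathrm G_\infty(K)$ and* (E) *imply $\mathrm{BE}(K,\infty)$.*

*Proof.* Take $f,\zeta,t$ and $b$ as in (2.3), and let $\beta(s)=e^{-2Ks}b(s)$. Integrate (3.5), at time $t-s$, against $P_s\zeta$. By (2.3) we obtain $\sigma_{t-s}^2\,b(s)\le2\int_s^tb(r)\,dr$, that is,
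$$
\int_s^te^{2Kr}\big(\beta(r)-\beta(s)\big)\,dr\ge0\qquad(0\le s<t).
$$
Let $s$ be the largest point of $[0,t]$ at which $\beta$ attains its maximum. If $s<t$, this integral would be negative. So $s=t$, and in particular $\beta(0)\le\beta(t)$. This says
$$
\int\Gamma(P_tf)\,\zeta\,dm\le e^{-2Kt}\int P_t\Gamma(f)\,\zeta\,dm .
$$
Since $\zeta$ is arbitrary, $\mathrm G_2(K)$ holds.

The space $\mathbb G$ is dense in $L^2$ and invariant under the semigroup. Its closure in $\mathbb V$ therefore contains $P_rf$ for all $f\in\mathbb V$ and $r>0$, so it is all of $\mathbb V$. Hence $\mathrm G_2(K)$ extends to every $f\in\mathbb V$. ∎

## 4. Any finite exponent implies (E)

In this section we assume $\mathrm G_q(K')$ for some $q<\infty$ and some $K'\in\mathbb R$. Weakening this hypothesis, we may suppose that $q\ge2$ and $K'=-\kappa\le0$.

**Lemma 8.** *There is $\Lambda=\Lambda(q,\kappa)$ such that, for $f\in L^2\cap L^\infty$ and $0<t\le1$,*
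$$
|\nabla P_tf|\le\Lambda\,t^{-1/2}\|f\|_\infty .
$$

*Proof.* By density, truncation and (2.2), we may assume $f\in\mathbb G$. Then
$$
M:=\sup_{0<t\le1}\sqrt t\,\big\||\nabla P_tf|\big\|_\infty
$$
is finite. For $0<s<t/2$ and $t\le1$, apply $\mathrm G_q(-\kappa)$ to $P_{t-s}f\in\mathbb G$:
$$
|\nabla P_tf|^q\le e^{q\kappa}P_s\big(|\nabla P_{t-s}f|^q\big)\le e^{q\kappa}\big(M\sqrt{2/t}\big)^{q-2}P_s\Gamma(P_{t-s}f).
$$
Integrate against $0\le\zeta\in L^1\cap L^\infty$ and over $s\in(0,t/2)$. By (2.3), $2\int_0^tb(r)\,dr\le\|f\|_\infty^2\int\zeta\,dm$. Therefore
$$
t\int|\nabla P_tf|^q\,\zeta\,dm\le e^{q\kappa}\big(M\sqrt{2/t}\big)^{q-2}\|f\|_\infty^2\int\zeta\,dm .
$$
Since $\zeta$ and $t$ are arbitrary, $M^q\le e^{q\kappa}2^{(q-2)/2}M^{q-2}\|f\|_\infty^2$. The claim follows with $\Lambda^2=e^{q\kappa}2^{(q-2)/2}$. ∎

**Proposition 9.** *If $\mathrm G_q(K')$ holds for some $q<\infty$ and $K'\in\mathbb R$, then* (E) *holds.*

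*Proof.* Let $n\in L^2$, and let $w\in\mathcal B$ maximize $\langle n,\cdot\rangle$ over $\mathcal B$. Fix $\delta\in(0,1)$ and a set $S\subset\{|\nabla w|^q\le1-\delta\}$ of finite measure. It suffices to prove that $\int_Sn\,dm=0$. Indeed, since $\delta$ and $S$ are arbitrary, this gives $n=0$ on $\{|\nabla w|<1\}$.

For $0<t\le1$ let $g_t=P_t1_S$. We have $|\nabla w|^q\le1-\delta1_S$, so
$$
e^{-\kappa t}|\nabla P_tw|\le(1-\delta g_t)^{1/q}\le1-\frac\delta q\,g_t .
$$
By Lemma 8, $|\nabla(g_t^2)|\le2\Lambda t^{-1/2}g_t$. Hence both functions
$$
u_t^\pm=e^{-\kappa t}P_tw\pm\frac{\delta\sqrt t}{2q\Lambda}\,g_t^2
$$
belong to $\mathcal B$. The inequalities $\langle n,u_t^\pm\rangle\le\langle n,w\rangle$ give
$$
\frac\delta{2q\Lambda}\,\big|\langle n,g_t^2\rangle\big|\le\|n\|_2\,\frac{\|w-e^{-\kappa t}P_tw\|_2}{\sqrt t}.\tag{4.1}
$$

Let $(E_\lambda)$ be the spectral resolution of $-L$. Since $w\in\mathbb V$, dominated convergence gives
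$$
\frac{\|w-P_tw\|_2^2}t=\int_{(0,\infty)}\frac{(1-e^{-t\lambda})^2}{t\lambda}\,\lambda\,d\langle E_\lambda w,w\rangle\longrightarrow0\qquad(t\downarrow0).
$$
So the right side of (4.1) tends to $0$. Also $0\le g_t\le1$ and $g_t\to1_S$ in $L^2$, so $g_t^2\to1_S$ in $L^2$. Hence $\int_Sn\,dm=0$. ∎

**Proof of Theorem 1.** The implication (a)⇒(b) holds with $q=2$, and (b)⇒(c) is immediate. Proposition 9 gives (c)⇒(d), and Proposition 7 gives (d)⇒(a). The last assertion follows from (a) and [S, Cor. 3.5]. ∎

## 5. Metric measure spaces

Let $(X,d,m)$ be admissible. By [AGS1, AGS2], $\mathcal E=2\,\mathrm{Ch}$ is a strongly local Dirichlet form with a mass-preserving semigroup, and $|\nabla f|$ is the minimal weak upper gradient. Lipschitz functions with bounded support lie in $\mathbb G$, and $|\nabla f|\le|Df|$ for Lipschitz $f\in\mathbb V$. So Theorem 1 applies.

The next lemma is the easy half of Kuwada's duality [K]. We include the proof because we do not assume the existence of a heat kernel.

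**Lemma 10.** *If $\mathrm C_p(K)$ holds for some $p\in[1,\infty]$, then $\mathrm G_\infty(K)$ holds. If in addition $1<p\le2$ and $(\mathrm R_q)$ holds for $q=p/(p-1)$, then $\mathrm G_q(K)$ holds.*

*Proof.* Fix $t>0$. For a bounded set $A$ of positive measure, let $\nu_A=m(A)^{-1}(P_t1_A)\,m$. If $A\subset B_r(x)$ and $A'\subset B_s(y)$, then $\mathrm C_p(K)$ gives
$$
W_1(\nu_A,\nu_{A'})\le W_p(\nu_A,\nu_{A'})\le e^{-Kt}\big(d(x,y)+r+s\big).\tag{5.1}
$$
So $\nu_{B_r(x)}$ is Cauchy in the bounded-Lipschitz metric as $r\downarrow0$, and converges weakly to a probability measure $\nu_x$. By lower semicontinuity, $W_p(\nu_x,\nu_y)\le e^{-Kt}d(x,y)$.

Let $f$ be bounded and Lipschitz, and put $\ell=e^{-Kt}\operatorname{Lip}(f)$. The function $F(x)=\int f\,d\nu_x$ is $\ell$-Lipschitz. By (5.1), the mean of $P_tf$ over any set $A\subset B_r(x)$ of positive measure differs from $F(x)$ by at most $\ell r$. Hence $|P_tf-F|\le2\ell r$ a.e. on $B_r(x)$. By separability, $P_tf=F$ a.e. Together with the Sobolev-to-Lipschitz property, this proves $\mathrm G_\infty(K)$. A monotone class argument also gives $P_tg(x)=\int g\,d\nu_x$ a.e. for every bounded Borel function $g$.

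Now let $1<p\le2$, and let $f$ be Lipschitz with bounded support. The functions
$$
g_r(a)=\sup_{0<d(a,a')<r}\frac{|f(a)-f(a')|}{d(a,a')}
$$
are bounded and lower semicontinuous, and they decrease to $|Df|$ as $r\downarrow0$. For all $a,a'\in X$,
$$
|f(a)-f(a')|\le g_r(a)\,d(a,a')+\operatorname{Lip}(f)\,r^{1-p}d(a,a')^p .
$$
Integrate against a $W_p$-optimal coupling of $\nu_x$ and $\nu_y$, and use Hölder's inequality:
$$
|F(x)-F(y)|\le\|g_r\|_{L^q(\nu_x)}\,e^{-Kt}d(x,y)+\operatorname{Lip}(f)\,r^{1-p}e^{-pKt}d(x,y)^p .
$$
Divide by $d(x,y)$, let $y\to x$, and then let $r\downarrow0$. We obtain
$$
|\nabla P_tf|^q\le|DF|^q\le e^{-qKt}P_t(|Df|^q).
$$
Apply this to the sequence in $(\mathrm R_q)$ and use (2.2). This proves the inequality $\mathrm G_q(K)$ for Lipschitz $f$ with bounded support.

Finally, any $f\in\mathbb G$ has a bounded Lipschitz representative. Let $\chi_R=(1-d(\cdot,B_R(\bar x)))_+$. As $R\to\infty$, we have $\chi_Rf\to f$ in $L^2$, and
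$$
|\nabla(\chi_Rf)|\le|\nabla f|+|f|\,1_{X\setminus B_R(\bar x)}.
$$
The right side converges to $|\nabla f|$ in $L^q$, so the estimate passes from $\chi_Rf$ to $f$. ∎

**Lemma 11.** *If $|\nabla f|=|Df|$ for all Lipschitz $f\in\mathbb V$, then* (E) *holds.*

*Proof.* Let $n$ and $w$ be as in (E), and take the $1$-Lipschitz representative of $w$. Suppose the conclusion fails. Replacing $(n,w)$ by $(-n,-w)$ if necessary, we may assume that $\{n>0,\ |Dw|<1\}$ has positive measure. By inner regularity there are $\delta,r>0$ and a compact set $S\subset\{n>0\}$ with $m(S)>0$ such that
$$
|w(x)-w(y)|\le(1-\delta)\,d(x,y)\qquad\text{whenever }x\in S\text{ and }d(x,y)\le r.
$$
If $x\in S$ and $d(x,y)>r$, apply this to a point at distance $r$ from $x$ on an almost minimizing curve from $x$ to $y$. In all cases we get
$$
w(x)-w(y)\le d(x,y)-\delta\min\{d(x,y),r\}\qquad(x\in S,\ y\in X).\tag{5.2}
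$$

For $0<\varepsilon<\delta r$, define the $1$-Lipschitz function
$$
w_\varepsilon(y)=\max\Big\{w(y),\ \varepsilon+\max_{x\in S}\big(w(x)-d(x,y)\big)\Big\}.
$$
It equals $w+\varepsilon$ on $S$. By (5.2),
$$
0\le w_\varepsilon-w\le\big(\varepsilon-\delta\,d(\cdot,S)\big)_+ .
$$
So $w_\varepsilon-w$ is Lipschitz with bounded support, which gives $w_\varepsilon\in\mathcal B$. Moreover $(w_\varepsilon-w)/\varepsilon\to1_S$ in $L^2$ as $\varepsilon\downarrow0$. Maximality of $w$ now gives $\int_Sn\,dm\le0$, a contradiction. ∎

**Proof of Theorem 2.** On admissible spaces, $\mathrm{RCD}(K,\infty)$, $\mathrm{BE}(K,\infty)$ and $\mathrm C_2(K)$ are equivalent (§1.2, item 1). So (a)⇔(b) and (a)⇒(c) follow from Theorem 1. The implication (c)⇒(a) follows from Lemma 10 and Theorem 1.

In case (i), Lemma 11 gives (E). In case (ii), $\mathrm G_2(K')$ holds, and Proposition 9 gives (E). So (c) holds in both cases. In case (iii), Lemma 10 gives (b). Finally, (1.1) follows from (a) by [S, Thm. 4.4]. ∎

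## 6. Proof of Theorem 3

Let $X=[-1,1]$ with the Euclidean distance, and let
$$
m=\omega\,dx+\mu,\qquad\omega(x)=e^{-Kx^2/2}.
$$
If $K\ne0$, take $\mu=\delta_0$. If $K=0$, take any nonzero finite measure $\mu$ whose support is a Lebesgue-null compact subset of $(-1,1)$. In particular, for $K=0$ the measure $m$ may be chosen without atoms. Let $S=\operatorname{supp}\mu$. In both cases $Kx\,\mu=0$. The associated process is a diffusion that is sticky on $S$.

**Step 1: the Cheeger energy.** We claim that $\mathbb V=H^1(-1,1)$, with functions identified with their continuous representatives, and that
$$
|\nabla f|=|f'|\,1_{X\setminus S},\qquad\mathcal E(f)=\int(f')^2\,\omega\,dx.\tag{6.1}
$$

Suppose Lipschitz functions $f_k$ converge to $f$ in $L^2(m)$, with $\int|Df_k|^2dm$ bounded. Then they are bounded in $H^1$, so they converge uniformly and weakly in $H^1$. Hence $f\in H^1$ and $2\,\mathrm{Ch}(f)\ge\int(f')^2\omega\,dx$.

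Conversely, let $f\in H^1$. Choose $g_k\in C_c((-1,1)\setminus S)$ with $g_k\to f'$ in $L^2(dx)$, and set $f_k(x)=f(-1)+\int_{-1}^xg_k$. Then $f_k\to f$ uniformly, and $|Df_k|=|g_k|\to|f'|1_{X\setminus S}$ in $L^2(m)$. This proves (6.1).

By (6.1) the space is admissible, and $\mathcal B$ is the set of $1$-Lipschitz functions. If $f$ is Lipschitz, we can choose $g_k\to f'$ in $L^q(dx)$, which proves $(\mathrm R_q)$.

**Step 2: contraction.** Let $f$ be $1$-Lipschitz, and let $\tau>0$ satisfy $1+\tau K>0$. Put $\lambda=(1+\tau K)^{-1}$ and $u=(1-\tau L)^{-1}f$. We show that $u$ is $\lambda$-Lipschitz.

The resolvent equation is
$$
\int(u-f)\,\phi\,dm+\tau\int u'\phi'\,\omega\,dx=0\qquad\text{for all }\phi\in H^1 .
$$
It gives $\int(u-f)\,dm=0$ and $\tau\omega(x)u'(x)=\int_{[-1,x]}(u-f)\,dm$ for Lebesgue-a.e. $x$. Define
$$
G(x)=\int_{[-1,x]}(u-f)\,dm-\tau\lambda\,\omega(x),\qquad k(x)=u(x)-f(x)+\tau K\lambda x .
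$$
The function $G$ has bounded variation, is negative near $\pm1$, and equals $\tau\omega(u'-\lambda)$ Lebesgue-a.e. Since $\omega'=-Kx\omega$ and $Kx\,\mu=0$, its distributional derivative is $dG=k\,m$.

The function $k$ is absolutely continuous. Since $\tau K\lambda=1-\lambda$ and $f'\le1$,
$$
k'\ge u'-\lambda=\frac G{\tau\omega}\qquad\text{Lebesgue-a.e.}
$$
On each component of the open set $\{k>0\}$, $G$ is nondecreasing, and so is its positive part $G_+$. On each component of $\{k<0\}$, both are nonincreasing. Hence $k\,dG_+$ is a nonnegative measure. As $G_+$ vanishes near $\pm1$, integration by parts gives
$$
0\le\int k\,dG_+=-\int k'\,G_+\,dx\le-\int\frac{G_+^2}{\tau\omega}\,dx .
$$
Thus $u'\le\lambda$. Applying this to $-f$ gives $|u'|\le\lambda$.

Since $P_tf=\lim_{j\to\infty}(1-\frac tjL)^{-j}f$ in $L^2$, we conclude that $\operatorname{Lip}(P_tf)\le e^{-Kt}$. This is $\mathrm G_\infty(K)$. The symmetry of $P_t$ and Kantorovich–Rubinstein duality then give $\mathrm C_1(K)$.

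**Step 3: failure of (E).** Let $w(x)=x$ and $\theta(x)=(x-\max S)_+$. Let $n=\theta-\bar\theta$, where $\bar\theta>0$ is the $m$-average of $\theta$. For $u\in\mathcal B$ the function $u-w$ is nonincreasing, while $\theta$ is nondecreasing. Therefore
$$
\int n\,(u-w)\,dm=\frac1{2m(X)}\iint\big(\theta(x)-\theta(y)\big)\big((u-w)(x)-(u-w)(y)\big)\,dm(x)\,dm(y)\le0 .
$$
So $w$ maximizes $\langle n,\cdot\rangle$ over $\mathcal B$. But $m(S)>0$, and on $S$ we have $n=-\bar\theta\ne0$ and $|\nabla w|=0$. Hence (E) fails.

By Proposition 9, $\mathrm G_q(K')$ fails for every $q<\infty$ and every $K'\in\mathbb R$. In particular, the space is not $\mathrm{RCD}(K',\infty)$ for any $K'$. ∎
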